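# The exact complexity of sequential uniformisation and equivalence for finite-valued transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filiot, Jecker, Löding and Winter proved that it is decidable whether a finite-valued transducer has a sequential uniformiser. We show that this problem is EXPSPACE-complete, as are inclusion and equivalence of finite-valued transducers. For unions of unambiguous transducers, and for every fixed valuedness $k\ge2$, sequential uniformisation is PSPACE-complete. We also give optimal bounds on the size and delay of uniformisers. Finally, we show that the existence of a bounded-delay uniformiser is undecidable for general transducers, which answers the question at the end of their paper.

## 1. Introduction

A transducer $T$ maps each input word $w$ to a set $T(w)$ of output words. It is *$k$-valued* if $|T(w)|\le k$ for all $w$, and *finite-valued* if it is $k$-valued for some $k$. A *sequential uniformiser* of $T$ is an input-deterministic transducer $U$ with the same domain such that $U(w)\in T(w)$ on this domain. The *sequential uniformisation problem* asks whether one exists. For general transducers this problem is undecidable [4], as is equivalence [8].

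### Previous results

- Filiot, Jecker, Löding and Winter [7] proved sequential uniformisation decidable for finite-valued transducers. They decompose $T$ into a union of unambiguous transducers and bound the delay of a uniformiser using Ramsey's theorem.
- Exibard, Filiot and Jecker [6] report the complexity obtained in [7] as 3EXPTIME, and remark that it is not clear how to reduce it. For the strictly smaller class of unions of *sequential* transducers, they prove PSPACE-completeness and a tight doubly exponential bound on the size of uniformisers.
- For 1-valued transducers, sequential uniformisation is decidable in polynomial time (Weber and Klemm [16]).
- Equivalence of finite-valued transducers is decidable (Culik and Karhumäki [5]). Weber [15] gave a doubly exponential time algorithm, and de Souza [13] an exponential time algorithm for fixed valuedness.

To my knowledge these are the best known upper bounds, and no lower bound beyond PSPACE-hardness was known.

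### New results

Write $\exp_1(n)=2^n$ and $\exp_{i+1}(n)=2^{\exp_i(n)}$.

**Theorem A.** For finite-valued transducers, sequential uniformisation, inclusion and equivalence are EXPSPACE-complete. The upper bound for $T_1\subseteq T_2$ requires only $T_2$ to be finite-valued.

**Theorem B.** Fix $k\ge1$. For transducers given as unions of arbitrarily many $k$-valued transducers, the three problems are PSPACE-complete. Sequential uniformisation is PSPACE-hard already for a union of two 1-valued transducers.

In particular, for unions of unambiguous transducers, the form analysed in [7], the upper bound drops from 3EXPTIME to PSPACE.

**Theorem C.** If a finite-valued transducer $T$ has a sequential uniformiser, it has one with $\exp_3(\mathrm{poly}\,|T|)$ states and, if $T$ is real-time, delay $\exp_2(\mathrm{poly}\,|T|)$. In the setting of Theorem B the bounds are $\exp_2(\mathrm{poly}\,|T|)$ and $\exp_1(\mathrm{poly}\,|T|)$. All four bounds are optimal up to the polynomial.

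**Theorem D.** It is undecidable whether a real-time transducer has a sequential uniformiser of bounded delay.

Theorem D answers the question posed in the conclusion of [7]. The corresponding question for inclusion was shown undecidable by Bose et al. [3].

### Method

We turn $T$ into a deterministic machine with $K$ registers (Section 3). We then characterise uniformisability by a game that lasts only $K$ rounds (Section 4). Its positions contain words too long to store, but we show that it suffices to play it on matrices modulo a small prime (Section 5). Section 6 proves the lower bounds.

Several ingredients have precedents. Discarding runs that stay close to another run is due to Weber [15] and to Sakarovitch and de Souza [10]. A recursive characterisation for unions of sequential transducers appears in [6]. Encoding words by matrices [1] and shortening witnesses by a dimension argument [12] are classical. Our lower bounds force outputs with a final input letter, as in [4, 7], and compare binary addresses in the spirit of [2].

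## 2. Preliminaries

Let $[K]=\{1,\dots,K\}$. A *transducer* is a finite automaton with transitions labelled in $\Sigma^*\times\Gamma^*$ and an output word at each final state. Its size $|T|$ includes the lengths of the labels. It is *real-time* if every transition reads exactly one letter. It is *sequential* if, in addition, it has one initial state and at most one transition per state and input letter.

Let $\mathbb F$ be the free group on $\Gamma$, with the metric $\mathrm{dist}(\xi,\xi')=|\xi^{-1}\xi'|$. The *lag* of two real-time runs on the same input is the largest distance between the words they have written after the same number of steps.

A uniformiser $U$ of a real-time transducer $T$ has *delay at most $D$* if, for every $w$ in the domain, some accepting run of $T$ on $w$ has output $U(w)$ and lag at most $D$ with the run of $U$. This is the notion of $D$-uniformiser in [7], up to a convention on final outputs that affects none of our statements.

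Besides Savitch's theorem, we use the following published facts.

- **(F1)** A finite-valued transducer $T$ is $2^{\mathrm{poly}|T|}$-valued, for a fixed polynomial. Finite-valuedness is decidable in polynomial time (Weber [14]).
- **(F2)** Roots in a free group are unique: $g^m=h^m$ with $m\ne0$ implies $g=h$.
- **(F3)** The matrices $A_1=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $A_2=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a free group (Sanov [11]). Hence sending the $j$-th letter of $\Gamma$ to $A_1^jA_2A_1^{-j}$ defines an injective morphism $\mu:\mathbb F\to SL_2(\mathbb Z)$. The images of letters have entries of size $O(|\Gamma|^2)$.
- **(F4)** Given morphisms $\alpha,\beta:\Sigma_0^*\to\{0,1\}^*$, it is undecidable whether there is an infinite word such that $\alpha(w)$ and $\beta(w)$ are prefix-comparable for all its prefixes $w$ (the infinite Post correspondence problem, Ruohonen [9]).

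Two identities hold in every group. The first is
$$\xi_0\eta_1^{m_1}\xi_1\cdots\eta_r^{m_r}\xi_r=g_1^{m_1}\cdots g_r^{m_r}\,\xi_0\cdots\xi_r,\tag{1}$$
where $g_l=(\xi_0\cdots\xi_{l-1})\,\eta_l\,(\xi_0\cdots\xi_{l-1})^{-1}$. The second is
$$\xi\eta\xi^{-1}=\xi'\eta'\xi'^{-1}\iff(\xi\eta)^{-1}(\xi'\eta')=\xi^{-1}\xi'.\tag{2}$$

**Lemma 1.** Let $(g_1,\dots,g_r,e)\ne(h_1,\dots,h_r,e')$ be tuples over $\mathbb F$. Then
$$g_1^{m_1}\cdots g_r^{m_r}e=h_1^{m_1}\cdots h_r^{m_r}e'$$
holds for at most a fraction $1/L$ of the vectors $m\in[L]^r$.

*Proof.* If $g_l=h_l$ for all $l$, there is no solution. Otherwise let $l$ be the first index with $g_l\ne h_l$, and fix all exponents except $m_l$. The first $l-1$ factors cancel, so the equation prescribes the value of $h_l^{-m_l}g_l^{m_l}$. Two solutions $m_l\ne m_l'$ would give $g_l^{m_l'-m_l}=h_l^{m_l'-m_l}$, contradicting (F2). ∎

## 3. From transducers to register machines

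### 3.1 Normal form

Let $T$ be $k$-valued. Append a fresh endmarker $\dashv$ to all inputs, and produce the final outputs on $\dashv$-transitions into a new, unique final state. This preserves inclusions. Sequential uniformisers translate in both directions by exchanging final outputs with $\dashv$-transitions.

Split the transitions so that each reads at most one letter, and *trim*, that is, remove the states lying on no accepting run. Since $T$ is finite-valued, every cycle with empty input now has empty output. Replace each path consisting of transitions with empty input followed by one letter-reading transition by a single transition. Then delete the transitions with empty input and trim again.

The result is real-time. Its number $n$ of states and a bound $M\ge1$ on its transition outputs are polynomial in $|T|$. It has at most $k$ transitions for each source, letter and target, and is computable in space $\mathrm{poly}(|T|,k)$. In this section $T$ has this form.

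### 3.2 A lag bound

Put
$$\lambda=2Mn^2\binom{n+k}{k+1}\ \le\ 2Mn^2\min\{n^{k+1},(k+2)^n\}.$$
The binomial coefficient counts the multisets of $k+1$ states. Sakarovitch and de Souza [10] prove the next lemma with a bound of order $Mn^{k+1}$. Counting multisets keeps the bound singly exponential even when $k$ is exponential.

**Lemma 2.** Among any $k+1$ runs on the same word $w$, from initial states to a common state, there are two with equal outputs and lag at most $\lambda$.

*Proof.* Suppose not. Consider a pair $\rho,\rho'$ of these runs with equal outputs. The distance between their outputs starts at $0$, changes by at most $2M$ per step, and at some point exceeds $\lambda$. So it takes more than $n^2\binom{n+k}{k+1}$ values. Hence there are positions $i<j$ such that

- the multiset of states of the $k+1$ runs is the same at $i$ and $j$;
- each of $\rho,\rho'$ is in the same state at $i$ as at $j$;
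- the distance between $\rho$ and $\rho'$ is different at $i$ and $j$.

Choose a permutation $\sigma$ of the runs, fixing $\rho$ and $\rho'$, such that the state of each run $\tau$ at $j$ is the state of $\sigma(\tau)$ at $i$. Let $E$ be the order of $\sigma$, and let $v$ be the factor of $w$ between $i$ and $j$.

Following $\tau,\sigma(\tau),\dots,\sigma^{E-1}(\tau)$ on successive copies of $v$ gives a loop on $v^E$ at the state of $\tau$ at position $i$. Associate with $\tau$ the element $\xi\eta\xi^{-1}$, where $\xi$ is its output up to $i$ and $\eta$ is the output of this loop. For $\rho$ and $\rho'$, the loop is the $E$-fold repetition of the run's own segment. By (2) and (F2), their two elements differ.

Do this for every pair with equal outputs, and insert all the resulting loops at once, with independent exponents $m_1,\dots,m_r$. We obtain $k+1$ runs on a common input, with unchanged endpoints. By (1) their outputs have the form $g_1^{m_1}\cdots g_r^{m_r}e$, where $e$ is the original output. By construction the $k+1$ tuples $(g_1,\dots,g_r,e)$ are pairwise distinct.

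Lemma 1 with $L>\binom{k+1}2$ gives exponents for which all $k+1$ outputs differ. As $T$ is trim, this contradicts $k$-valuedness. ∎

### 3.3 Register machines

A *register machine* $\mathcal A$ is a complete deterministic automaton with $N$ states and initial state $s_0$, equipped with $K\ge1$ registers that hold words and are initially empty. For each state $s$ and letter $a$ it has a *parent map* $\pi_a^s:[K]\to[K]$ and words $o_a^s(x)$ of length at most $M$. Reading $a$ in state $s$ changes a valuation $c:[K]\to\Gamma^*$ to
$$(ca)(x)=c(\pi^s_a(x))\,o^s_a(x).$$

This extends to words. Reading $w$ from $s$ leads to the state $sw$ and the valuation $(cw)(x)=c(\pi_w^s(x))\,o_w^s(x)$, where $\pi^s_{uv}=\pi^s_u\circ\pi^{su}_v$. We call $\pi_w^s(x)$ an *ancestor* of $x$. For $X\subseteq[K]$ we write $Xw=(\pi^s_w)^{-1}(X)$; the state $s$ will be clear from the context.

Each state $s$ has a set $O(s)\subseteq[K]$ of *output registers*. The outputs of $\mathcal A$ on $w$ are the final values of the registers in $O(s_0w)$.

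The machine has *width $W$* if $K,M,|\Sigma|,|\Gamma|\le W$, its states are strings of $W$ bits, and its transition data and output sets are computable in space $W$. Thus $N\le2^W$.

**Proposition 3.** A $k$-valued transducer $T$ in normal form is equivalent to a register machine of width $\mathrm{poly}(|T|,k,\lambda)$. The successive values of the ancestors of an output register are the successive outputs of an accepting run of $T$.

*Proof.* The machine maintains a list of runs on the input read so far, starting with the empty runs at the initial states. Register $i$ holds the output of the $i$-th run. Registers not in use keep their values.

The state records the last state of each run and a table with one entry for each pair of runs. If two runs have outputs $\xi,\xi'$ and lag at most $\lambda$, the entry is $\xi^{-1}\xi'$. Otherwise it is $\infty$.

On reading a letter, extend each run by each applicable transition and update the table. Then, as long as two runs have the same last state and their entry is the identity, delete one of them according to a fixed rule. By Lemma 2, at most $k$ runs per state remain, so $K=nk$ registers suffice.

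Deletions do not change the set of pairs (last state, output). By induction, this set is the same as for the set of all runs of $T$ from initial states. Let the output registers be those of the runs ending in the final state. The claims follow. ∎

A union of machines is computed by their product with disjoint sets of registers. Using (F1) and the two bounds on $\lambda$, we therefore obtain machines of width
$$W=2^{\mathrm{poly}|T|}\ \text{ for Theorem A},\qquad W=\mathrm{poly}\,|T|\ \text{ for Theorem B}.\tag{3}$$

## 4. A game with $K$ rounds

Fix a register machine $\mathcal A$. A *position* is a triple $p=(s,X,c)$ consisting of a state, a set of registers and a valuation. Think of $X$ as the registers that a uniformiser may still use. Put $pw=(sw,Xw,cw)$. The initial position $p_0$ has state $s_0$, set $[K]$ and empty registers. We use three notions.

- The position $p$ *covers* if $O(st)\cap Xt\ne\emptyset$ for every word $t$ with $O(st)\neq\emptyset$. This depends only on $(s,X)$.
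- Its *rank* is $\max_t|O(st)\cap Xt|$, which is at most $K$.
- Its *diameter* $\mathrm{diam}(p)$ is the largest distance between the values of two registers in $X$, or $0$ if $X=\emptyset$.

### 4.1 Pumps and signatures

Fix a position $p=(s,X,c)$ and a word $w$. A *pump* of $w$ is a pair of words $(u,v)$ such that

- $w=uu'$ for some $u'$;
- $suv=su$;
- $\pi_v^{su}$ fixes every register in the image of $\pi_{u'}^{su}$.

For a register $x$, let $y=\pi^{su}_{u'}(x)$ be its ancestor after $u$. The *signature* of $x$ for this pump is
$$g(x)=\xi\eta\xi^{-1}\in\mathbb F,\qquad\text{where }\xi=(cu)(y),\quad\eta=o^{su}_v(y).$$
Write $x\sim_{p,w}x'$ if $x$ and $x'$ have equal signatures for every pump of $w$.

Let $(u_1,v_1),\dots,(u_r,v_r)$ be pumps of $w$, ordered by $|u_l|$, with signatures $g_1,\dots,g_r$. Let $w(m)$ be $w$ with $v_l^{m_l}$ inserted after $u_l$ for each $l$. These insertions only add loops to the sequence of states and to the line of ancestors of each final register. Hence, by (1),
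$$sw(m)=sw,\qquad\pi^s_{w(m)}=\pi^s_w,\qquad(cw(m))(x)=g_1(x)^{m_1}\cdots g_r(x)^{m_r}(cw)(x).\tag{4}$$

Put $C=2MNK^K$.

**Lemma 4.**

1. If $x\sim_{p,wa}x'$, then $\pi_a^{sw}(x)\sim_{p,w}\pi_a^{sw}(x')$.
2. If $x\sim_{p,aw}x'$, then $x\sim_{pa,w}x'$.
3. If $Y$ is a class of $\sim_{p,w}$, then $\mathrm{diam}(sw,Xw\cap Y,cw)\le\mathrm{diam}(p)+C-2M$.

*Proof.* (1) A pump of $w$ is a pump of $wa$, and the signature of a register for $wa$ is that of its parent for $w$.

(2) A pump $(u,v)$ of $w$ at $pa$ gives the pump $(au,v)$ of $aw$ at $p$, with the same signatures.

(3) For $0\le i\le|w|$, let $s_i$ be the state after $i$ letters. Let $\alpha_i:[K]\to[K]$ send each register at the end of $w$ to its ancestor after $i$ letters. Fix $x,x'\in Xw\cap Y$, and let $d_i$ be the distance between the values of $\alpha_i(x)$ and $\alpha_i(x')$ at time $i$.

Suppose that $i<j$ and $(s_i,\alpha_i)=(s_j,\alpha_j)$. The factor $v$ between $i$ and $j$ satisfies $\pi^{s_i}_v\circ\alpha_i=\pi^{s_i}_v\circ\alpha_j=\alpha_i$. So $v$ forms a pump with the prefix of length $i$. The signatures of $x$ and $x'$ agree, and (2) gives $d_i=d_j$.

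Thus $d_i$ takes at most $NK^K$ values. Consecutive values differ by at most $2M$, and $d_0\le\mathrm{diam}(p)$. Therefore $d_{|w|}\le\mathrm{diam}(p)+2M(NK^K-1)$. ∎

### 4.2 The game

There are two players, Input and Output. A round from $p=(s,X,c)$ is played as follows.

1. Input chooses a word $w$ and a partition of $[K]$ whose blocks are unions of $\sim_{p,w}$-classes.
2. Output chooses a block $Y$. The new position is $(sw,Xw\cap Y,cw)$.

Call $p$ *$d$-safe* if Output can ensure that the position reached after $d$ rounds covers.

A $d$-safe position covers, since Input may always play the empty word and the one-block partition. Moreover, if $p$ is $d$-safe, then so is $pa$ for every letter $a$. For $d=0$ this is immediate. For $d>0$, Lemma 4(2) shows that a move with word $w$ at $pa$ is also a move with word $aw$ at $p$, with the same outcomes.

**Theorem 5.** The machine $\mathcal A$ has a sequential uniformiser if and only if $p_0$ is $K$-safe. In that case, with $D=KC$, it has one with at most $N(|\Gamma|+2)^{KD}$ states. The word written by this uniformiser always stays within distance $D$ of the current ancestor of the register that it finally outputs.

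*Proof that a uniformiser makes $p_0$ safe.* Call $p=(s,X,c)$ *realisable* if there are $b\in\mathbb F$ and a sequential transducer $U$, defined on all inputs, such that for every $t$ with $O(st)\ne\emptyset$,
$$b\,U(t)=(ct)(z)\quad\text{for some }z\in O(st)\cap Xt.$$
If $\mathcal A$ has a sequential uniformiser, then $p_0$ is realisable. Realisable positions cover, and they remain realisable when $X$ is enlarged. So it suffices to prove the following: if $p$ is realisable and $w$ is a word, then $(sw,Xw\cap Y,cw)$ is realisable for some class $Y$ of $\sim_{p,w}$.

Choose finitely many pumps $(u_l,v_l)$, $1\le l\le r$, whose signatures determine $\sim_{p,w}$. Replace each $v_l$ by a positive power that acts idempotently on the states of $U$. This gives a pump whose signatures are raised to the same power. By (F2), the new signatures $g_l$ still determine $\sim_{p,w}$.

For $m_1,\dots,m_r\ge1$, the state $\tau$ reached by $U$ on $w(m)$ does not depend on $m$. The word written has the form $\xi_0\eta_1^{m_1-1}\xi_1\cdots\eta_r^{m_r-1}\xi_r$. By (1), the product of $b$ with this word is
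$$h_1^{m_1}\cdots h_r^{m_r}b'$$
for some $h_1,\dots,h_r,b'\in\mathbb F$ independent of $m$. Let $U_\tau$ be $U$ started in $\tau$, and put
$$Y=\{x\in[K]:g_l(x)=h_l\text{ for all }l\}.$$

Fix $t$ with $O(swt)\ne\emptyset$. Apply realisability to the inputs $w(m)t$. By (4), for every $m$ there is $z\in O(swt)\cap Xwt$ such that, with $x=\pi_t^{sw}(z)$,
$$h_1^{m_1}\cdots h_r^{m_r}\,b'U_\tau(t)=g_1(x)^{m_1}\cdots g_r(x)^{m_r}\,(cwt)(z).$$
There are at most $K$ candidates $z$. By Lemma 1 with $L>K$, the tuples on the two sides coincide for one of them. For this $z$ we have $x\in Xw\cap Y$ and $b'U_\tau(t)=(cwt)(z)$.

The set $Y$ does not depend on $t$, so $b'$ and $U_\tau$ realise $(sw,Xw\cap Y,cw)$. Finally, $Y$ is either a class or empty, and in the latter case we may enlarge it to any class. ∎

For the converse, define a *selection* from $p=(s,X,c)$ to be a family of sets $(X_w)_{w\in\Sigma^*}$ such that $X_\varepsilon\subseteq X$, $X_{wa}\subseteq X_wa$ for all $w$ and $a$, and every position $(sw,X_w,cw)$ covers.

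**Lemma 6.** If $p$ is $d$-safe and has rank at most $d$, there is a selection from $p$ whose positions all have diameter at most $\mathrm{diam}(p)+dC$.

*Proof.* We use induction on $d$. If $d=0$, then $p$ covers and has rank $0$. So $O(st)=\emptyset$ for all $t$, and we take $X_w=\emptyset$.

Let $d>0$. For each $w$, let $Y_w$ be a winning answer of Output when Input plays $w$ and the partition into $\sim_{p,w}$-classes. Put $Z_w=Xw\cap Y_w$ and $p_w=(sw,Z_w,cw)$. Each $p_w$ is $(d-1)$-safe, and hence covers. By Lemma 4(3), its diameter is at most $\mathrm{diam}(p)+C-2M$.

Call $wa$ a *break* if $Z_{wa}\not\subseteq Z_wa$. At a break we have $Y_{wa}\not\subseteq Y_wa$. By Lemma 4(1), $Y_wa$ is a union of $\sim_{p,wa}$-classes, so it is disjoint from $Y_{wa}$. Thus $Z_{wa}$ and $Z_wa$ are disjoint subsets of $Xwa$.

Since $p_{wa}$ covers, for every $t$ with $O(swat)\neq\emptyset$ the set $O(swat)\cap Xwat$ contains an element outside $Z_wat$. This set has at most $d$ elements. Therefore, at a break, the position $p_wa$ has rank at most $d-1$. It is also $(d-1)$-safe and has diameter at most $\mathrm{diam}(p)+C$, so the induction hypothesis applies to it.

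Set $X_w=Z_w$ if no prefix of $w$ is a break. From the first break $wa$ onwards, use the selection from $p_wa$ given by the induction hypothesis. This is a selection with the required diameter. ∎

*Proof of the converse in Theorem 5.* Suppose that $p_0$ is $K$-safe. Lemma 6 gives a selection $(X_w)$ from $p_0$ with diameters at most $D$. If $X_w=\emptyset$, no extension of $w$ is in the domain. In particular we may assume $X_\varepsilon\ne\emptyset$.

For $X_w\ne\emptyset$, let $\ell_w$ be the longest common prefix of the values, after $w$, of the registers in $X_w$. Let $\mathrm{res}_w(x)$ be the value of $x\in X_w$ with $\ell_w$ removed. Its length is at most $D$, because some $x'\in X_w$ shares exactly the prefix $\ell_w$ with $x$.

The states of the uniformiser are the triples $(s_0w,X_w,\mathrm{res}_w)$. There are at most $N(|\Gamma|+2)^{KD}$ of them. The initial state is the triple of $\varepsilon$.

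For each triple fix a word $w$ that produces it. On a letter $a$ with $X_{wa}\ne\emptyset$, move to the triple of $wa$ and write $\ell_w^{-1}\ell_{wa}$. This lies in $\Gamma^*$ because $X_{wa}\subseteq X_wa$. A triple $(s,X,\mathrm{res})$ is final if $O(s)\ne\emptyset$. Its final output is $\mathrm{res}(x)$ for some $x\in O(s)\cap X$, which exists by covering.

By induction on the input, whenever this transducer is in state $(s,X,\mathrm{res})$, the machine $\mathcal A$ is in state $s$, and each $x\in X$ holds the word written so far followed by $\mathrm{res}(x)$. A transition is missing only when no continuation is in the domain. So the transducer is a uniformiser. The ancestors of the register finally output lie in the successive sets $X$, which gives the distance bound. ∎

Since $D=2^{\mathrm{poly}(W)}$, Theorem 5, Proposition 3 and (3) prove **the upper bounds of Theorem C**.

## 5. Algorithms in space polynomial in the width

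Let $\mathcal A$ have width $W$. For a state $s$ and a word $z$, call the $4K$ entries of the matrices $\mu(o_z^s(x))$, $x\in[K]$, the *entries of $z$*.

**Lemma 7.** Let $P$ be a polynomial of degree at most $e$ that is nonzero at the entries of $z$. Then there is a word $z'$ with
$$sz'=sz,\qquad\pi^s_{z'}=\pi^s_z,\qquad|z'|\le NK^K(e+1)^{4K}$$
such that $P$ is nonzero at the entries of $z'$.

*Proof.* Take a rational vector space $V$ with one block of coordinates for each pair (state, map $[K]\to[K]$). Each block has one coordinate for each monomial of degree at most $e$ in $4K$ variables. Then $\dim V\le NK^K(e+1)^{4K}$. For a word $t$, let $\phi(t)$ list in block $(st,\pi^s_t)$ the values of the monomials at the entries of $t$, and let it be zero elsewhere.

The entries of $ta$ are linear forms in the entries of $t$, with coefficients determined by $st$ and $a$. The block of $ta$ is determined by $a$ and the block of $t$. Hence $\phi(ta)=L_a\phi(t)$ for a linear map $L_a$.

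The spaces $V_i=\mathrm{span}\{\phi(t):|t|\le i\}$ satisfy $V_{i+1}=V_i+\sum_aL_aV_i$. So they are constant from $i=\dim V$ on. Evaluating $P$ on block $(sz,\pi^s_z)$ is a linear functional that is nonzero on $\phi(z)$. It is therefore nonzero on some $\phi(z')$ with $|z'|\le\dim V$. ∎

### 5.1 Uniformisation

For an integer $q\ge2$, the *$q$-game* is the $K$-round game from $p_0$ with the following restriction on Input. Any two registers in different blocks must have, for some pump, signatures whose images under $\mu$ differ modulo $q$. Input wins if the last position does not cover.

If $p_0$ is $K$-safe, Output wins every $q$-game, since only Input is restricted.

**Lemma 8.** If $p_0$ is not $K$-safe, then Input wins the $q$-game for some $q\le2^{\mathrm{poly}(W)}$.

*Proof.* A winning strategy of Input is a tree of depth $K$ and branching at most $K$. It has at most $K^K$ inner nodes, each labelled by a word and a partition.

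At each inner node, and for each pair of registers in different blocks, choose a pump that separates them. By (F3) we can also choose a matrix entry in which the images of their signatures differ. Let $Z\ne0$ be the product of all these differences of entries. It has at most $J=K^{K+2}$ factors.

Cut the word at each node at the positions of its chosen pumps. Call the resulting pieces, and the chosen pump words $v$, *segments*. Each segment is read from a definite state.

Suppose we replace one segment, at its one place in the tree, by a word with the same target state and parent map. The chosen pumps remain pumps, and the pair $(s,X)$ at every node is unchanged. So if the new value of $Z$ is nonzero, the tree is still a legal winning strategy.

With the other segments fixed, $Z$ is a polynomial of degree at most $2J$ in the entries of the replacement. Indeed, in a signature $\xi\eta\xi^{-1}$ the segment contributes either nothing, or the factor $\eta$, or one factor of $\xi$. Moreover, the inverse of a matrix in $SL_2$ is linear in its entries.

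Apply Lemma 7 to each segment in turn. We obtain a tree with $Z\ne0$ whose segments have length at most $NK^K(2J+1)^{4K}=2^{\mathrm{poly}(W)}$. A signature involves $O(K^3)$ segments, so $\log_2|Z|\le2^{\mathrm{poly}(W)}$.

The integer $Z$ has at most $\log_2|Z|$ prime divisors. So some prime $q\le2^{\mathrm{poly}(W)}$ does not divide it. All chosen differences are nonzero modulo $q$, and the tree wins the $q$-game. ∎

**Proposition 9.** Sequential uniformisability of $\mathcal A$ is decidable in space $\mathrm{poly}(W)$.

*Proof.* By Theorem 5 and Lemma 8, it suffices to solve the $q$-game for every $q$ up to the bound of Lemma 8. We store a position as $(s,X,\mu\circ c\bmod q)$. This takes $\mathrm{poly}(W)$ bits and determines the rest of the $q$-game. Failure to cover is a reachability question in the graph of pairs $(s,X)$, so covering is decidable in space $\mathrm{poly}(W)$.

The *effect* of a move of Input consists of the target state, the parent map $\pi$, the new valuation modulo $q$, and the partition. The following nondeterministic procedure checks that a given effect is produced by a legal move.

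1. Guess $w$ letter by letter, maintaining the state, the valuation modulo $q$, and a map $\alpha:[K]\to[K]$. Start with $\alpha=\pi$. On reading $a$ in state $s'$, guess $\alpha'$ with $\alpha=\pi_a^{s'}\circ\alpha'$, and replace $\alpha$ by $\alpha'$. Require $\alpha=\mathrm{id}$ at the end. By backward induction, $\alpha$ always sends each final register to its current ancestor.
2. At any point, and any number of times, guess a word $v$ letter by letter, computing its target state, parent map and outputs modulo $q$. Check that $v$ returns to the current state and that its parent map fixes the image of $\alpha$ pointwise. Compute the signatures modulo $q$ and mark the pairs of registers they separate.
3. Accept if the final state and valuation are as prescribed and all pairs in different blocks are marked.

This uses space $\mathrm{poly}(W)$, and Savitch's theorem makes it deterministic. We now evaluate the game recursively, enumerating effects and blocks. The recursion depth is $K\le W$. ∎

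### 5.2 Inclusion

**Proposition 10.** For an arbitrary transducer $T_1$, the inclusion $T_1\subseteq\mathcal A$ is decidable in space $\mathrm{poly}(W,|T_1|)$.

*Proof.* We may assume that $T_1$ has one initial state and no final outputs, and that each transition reads at most one letter.

Build a register machine whose input letters are the transitions of $T_1$. It checks that they form a run from the initial state, feeds their input letters to $\mathcal A$, and collects their outputs in an extra register. Inclusion fails exactly when some word $z$ describes an accepting run of $T_1$ after which the extra register differs from every output register of $\mathcal A$.

Given such a $z$, choose for each output register a matrix entry witnessing the difference. The product of these differences is a polynomial of degree at most $K$ in the entries of $z$. By Lemma 7 we may assume $|z|\le2^{\mathrm{poly}(W,|T_1|)}$. As in Lemma 8, all the differences are then nonzero modulo some $q$ with $\mathrm{poly}(W,|T_1|)$ bits.

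Conversely, words whose matrices differ modulo $q$ are different. So we detect failure of inclusion by guessing $q$, guessing $z$ letter by letter, and storing the registers as matrices modulo $q$. Savitch's theorem concludes the proof. ∎

Propositions 9 and 10, with (3), prove **the upper bounds of Theorems A and B**.

## 6. Lower bounds

From now on, $n$ denotes the parameter of the reductions.

### 6.1 Forcing a uniformiser to commit

Let $\mathcal Z\subseteq\{0,1\}^*$ be prefix-free; the case $\mathcal Z=\{\varepsilon\}$ is allowed. Let $B_1,\dots,B_m$, with $m\ge2$, be real-time transducers without final outputs from $\Sigma_0^*$ to $\mathcal Z$. Assume that $B_i(\varepsilon)=\emptyset$ and $B_i(w)\subseteq B_i(wa)$ for all $i,w,a$. Call $w$ *settled* if $\bigcap_iB_i(w)\ne\emptyset$.

We define a transducer $T$ on the inputs
$$(w\otimes y)\,\diamond^j\,i\qquad(w\in\Sigma_0^*,\ y\in\{0,1\}^{|w|},\ j\ge0,\ i\in[m]).$$
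Here $w\otimes y$ is the word of letter pairs and $\diamond$ is a fresh letter. The outputs are

- the words $z0^j$ with $z\in B_i(w)$;
- a *default output*, which is $y$ if $i=1$ and $\varepsilon$ otherwise.

At the start, $T$ guesses $i$ and the kind of output. For the default output $y$ it copies the second track while reading it. Thus $T$ is real-time and of polynomial size.

**Lemma 11.**

1. If only finitely many words are unsettled, then $T$ has a sequential uniformiser of bounded delay.
2. If $w$ is unsettled, every sequential uniformiser of $T$ has at least $2^{|w|}$ states and delay at least $|w|$.

In particular, $T$ has a sequential uniformiser if and only if only finitely many words are unsettled.

*Proof.* (1) The uniformiser stores the input as long as its first track is unsettled. When it reaches a settled prefix $w$, it writes a word of $\bigcap_iB_i(w)$, and afterwards writes one $0$ per $\diamond$. If no settled prefix occurs, it writes the default output on the last letter. Only finitely many words are stored or chosen, so the number of states and the delay are bounded.

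(2) Let $U$ be a sequential uniformiser. Fix $y$, and let $e_j$ be the word written by $U$ on $(w\otimes y)\diamond^j$.

Suppose that $|e_j|$ is unbounded. Choose $j$ such that $e_j$ is longer than $y$ and than all words in the finite sets $B_i(w)$. For every last letter $i$, the output of $U$ must then be $z_i0^j$, with $z_i\in B_i(w)$ a prefix of $e_j$. As $\mathcal Z$ is prefix-free, all the $z_i$ are equal. So $w$ is settled, a contradiction.

Hence $|e_j|$ is bounded. Choose $j$ so large that, for all $y$ and $i$, the complete output of $U$ is shorter than $j$. All these outputs are default outputs.

The case $i=2$ shows that $e_j=\varepsilon$. The case $i=1$ then shows that the state of $U$ after $(w\otimes y)\diamond^j$ determines $y$, which gives $2^{|w|}$ states. For $i=1$, the only run of $T$ with output $y$ is the copying run. After $w\otimes y$ it has written $y$, while $U$ has written nothing. ∎

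**Proof of Theorem D.** Take morphisms $\alpha,\beta$ as in (F4). Let $\mathcal Z=\{0^t1b:t\ge0,\ b\in\{0,1\}\}$ and
$$B_1(w)=\{0^t1b:\text{letter }t+1\text{ of }\alpha(w)\text{ is }b\},$$
$$B_2(w)=\{0^t1b:\text{letter }t+1\text{ of }\beta(w)\text{ is }1-b\}.$$
These relations are computed by transducers that meet the assumptions above.

A word $w$ is unsettled exactly when $\alpha(w)$ and $\beta(w)$ are prefix-comparable. By König's lemma, there are infinitely many such words exactly when the instance has an infinite solution. In that case $T$ has no sequential uniformiser, and otherwise it has one of bounded delay. ∎

### 6.2 Encoding computations

Consider a deterministic Turing machine running on a given input, on a tape of $\ell$ cells that includes two end markers. Write its successive configurations as rows of length $\ell$ over an alphabet $\Theta$ disjoint from $\{0,1\}$. A halting configuration is repeated forever.

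The concatenation $\theta_0\theta_1\cdots$ of the rows is determined by the first row and a local rule
$$\theta_{t+\ell}=\varphi(\theta_{t-1},\theta_t,\theta_{t+1})\qquad(t\ge0),\tag{5}$$
where $\theta_{-1}$ is read as the right end marker. The machine halts exactly when a *halting symbol*, meaning a symbol that carries the halting state, occurs.

Deciding whether the machine halts is PSPACE-hard when $\ell=n$, and EXPSPACE-hard when $\ell=2^n$, with $n$ given in unary. To see this, turn rejection into looping. Also, a machine that counts in binary halts after at least $2^{\ell-2}$ steps. For $\ell\ge4$, its sequence has a prefix of length $2^\ell$ without a halting symbol.

**The case $\ell=n$.** An NFA of polynomial size recognises the words that contain a halting symbol or are not prefixes of $\theta_0\theta_1\cdots$. It guesses a halting symbol, an error in the first row, or a violation of (5). Its language is closed under extension.

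Let $B_1=B_2$ be this NFA with empty outputs. Then $T$ is a union of two 1-valued transducers. By Lemma 11, it has a sequential uniformiser exactly when the machine halts. For the binary counter, every uniformiser has delay at least $\exp_1(n)$ and at least $\exp_2(n)$ states.

Inclusion and equivalence are PSPACE-hard already for NFAs. This completes **Theorem B** and the corresponding half of **Theorem C**.

**The case $\ell=2^n$.** Let $\langle t\rangle\in\{0,1\}^n$ be the binary representation of $t\bmod2^n$, and put
$$\Omega=\langle0\rangle\theta_0\,\langle1\rangle\theta_1\,\langle2\rangle\theta_2\cdots.$$
Call $\langle t\rangle\theta_t$ a *cell* and $\langle t\rangle$ its *address*. A *square* is a word $xx$ with $x\in\{0,1\}^n$.

**Lemma 12.** One can construct in polynomial time a real-time transducer $B$ without final outputs, with outputs in $\{0,1\}^{2n}$, such that $B(\varepsilon)=\emptyset$, $B(w)\subseteq B(wa)$, and
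$$B(w)\text{ contains a square}\iff w\text{ is not a prefix of }\Omega.$$

*Proof.* An NFA of polynomial size can detect each of the following errors.

- The word is not a prefix of a word in $(\{0,1\}^n\Theta)^*$.
- The first address contains a $1$, or an address bit differs from the one obtained by incrementing the previous address modulo $2^n$. The NFA guesses the index of the bit.
- A symbol of the first row is wrong. This row ends with the first cell of address $1^n$.

On a run that detects such an error, $B$ writes $0^{2n}$.

On its other runs, $B$ guesses a cell and a second cell in the next row, where rows begin at the addresses $0^n$. It writes both addresses. It checks that the symbol of the second cell differs from $\varphi$ applied to the symbols of the first cell and its two neighbours. After any successful check, $B$ accepts every continuation without further output.

If $w$ is a prefix of $\Omega$, none of the listed errors occurs. Two guessed cells with equal addresses then satisfy (5), so no square is produced. If $w$ is not a prefix of $\Omega$, its first wrong letter is a listed error or a violation of (5). In both cases a square is produced. ∎

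### 6.3 Uniformisation is EXPSPACE-hard

Extend $B$ so that it can also write $0^{2n}$ on every word containing a halting symbol. Assume $n\ge2$. For $i\in[n]$, let $B_i$ be the restriction of this transducer to the outputs whose bits $i$ and $n+i$ agree. Each $B_i$ has polynomial size.

A word is now unsettled exactly when it is a prefix of $\Omega$ without a halting symbol. The transducer $T$ of Section 6.1 is $(2^{2n}+1)$-valued. By Lemma 11, it has a sequential uniformiser exactly when the machine halts. This proves EXPSPACE-hardness.

For the binary counter, $T$ has size polynomial in $n$ and is uniformisable. Every uniformiser has delay at least $\exp_2(n)$ and at least $\exp_3(n)$ states. This completes **Theorem C**.

### 6.4 Inclusion and equivalence are EXPSPACE-hard

We test whether an output of the transducer $B$ of Lemma 12 is a square by inserting it into a list of all squares.

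Take separators $\#_1,\dots,\#_n$. For $0<t<2^n$, let $r_t=\#_j$, where $2^{j-1}$ is the largest power of two dividing $t$. Put $x_t=\langle t\rangle$ and
$$\Lambda=x_0x_0\;r_1\;x_1x_1\;r_2\cdots r_{2^n-1}\;x_{2^n-1}x_{2^n-1}.$$

An NFA of polynomial size recognises the words different from $\Lambda$. It guesses one of the following: a wrong shape, a wrong first or last block, a mismatch between the halves of a block, a wrong or overflowing increment, or a separator that does not indicate the lowest nonzero bit of the next number.

Let $G_j=\{0,1,\#_1,\dots,\#_{j-1}\}^*$ and
$$P=(\varepsilon+G_n\#_n)(\varepsilon+G_{n-1}\#_{n-1})\cdots(\varepsilon+G_1\#_1).$$
Let $S$ be the reversal of $P$. Both languages have NFAs of polynomial size. We need two properties.

**(a) Every word has at most $2^n$ prefixes in $P$ and at most $2^n$ suffixes in $S$.** Each $G_j\#_j$ is prefix-free. So a prefix in $P$ is determined by the set of indices $j$ whose factor is nonempty. The claim for $S$ is symmetric.

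**(b) The prefixes of $\Lambda$ in $P$ are $\varepsilon$ and those ending in a separator. Its suffixes in $S$ are $\varepsilon$ and those starting with a separator.** Every nonempty word of $P$ ends in a separator. To obtain the prefix ending at $r_t$, use the factor $G_j\#_j$ exactly when $t$ has a $1$ in the binary place of weight $2^{j-1}$. Starting from a multiple of $2^j$, this factor advances exactly $2^{j-1}$ separators. The claim for $S$ follows from $r_t=r_{2^n-t}$.

Both of our transducers read inputs $u\,\&\,w\,\&\,u'$. Here $\&$ is a fresh letter, $u$ and $u'$ are words over the alphabet of $\Lambda$, and $w$ is a word over the alphabet of $\Omega$ that contains a halting symbol.

- $T_1$ outputs $u$.
- $T_2$ may output $u$ if $u\ne\Lambda$ or $u'\ne\Lambda$. It may also output any word $vzv'$, where $v\in P$ is a prefix of $u$, $z\in B(w)$, and $v'\in S$ is a suffix of $u'$.

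Both have polynomial size. The transducer $T_1$ is 1-valued, and $T_2$ is $(2^{4n}+1)$-valued by (a).

Inclusion can fail only when $u=u'=\Lambda$. By (b), a word $z\in\{0,1\}^{2n}$ can be completed to $vzv'=\Lambda$ exactly when it is a block of $\Lambda$, that is, a square. So $T_1\subseteq T_2$ holds exactly when $B(w)$ contains a square for every $w$ with a halting symbol. By Lemma 12, this means that no prefix of $\Omega$ contains a halting symbol, that is, the machine does not halt.

Since EXPSPACE is closed under complement, inclusion is EXPSPACE-hard. So is equivalence, because $T_1\subseteq T_2$ holds exactly when $T_1\cup T_2$ is equivalent to $T_2$. This completes **Theorem A**. ∎
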